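\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Quantum States of Black-Hole Ringdown and the Feshbach-Tikochinsky Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming their completeness, Kim proposed that the quantized quasinormal modes of a black hole are Feshbach-Tikochinsky (FT) oscillators. Without that assumption, I study the states of a linear quantum field that differ from equilibrium only by quasinormal modes. For finitely many modes, these states are precisely the mixtures of coherent states, and the FT Schr\"odinger equation gives their exact evolution. If an error $\epsilon$ is allowed in the covariance, the largest possible squeezing has the exact order $[\ln(1/\epsilon)]^{-\omega_I/\pi T_H}$, where $\omega_I$ is the smallest damping rate and $T_H$ is the Hawking temperature. For infinitely many modes, I find a necessary and sufficient condition for nonclassical radiation in terms of the frequencies and $T_H$. The known asymptotics of the Schwarzschild modes then put the threshold at one quarter of the overtones for the radiation at infinity, and at one half for the exterior field.
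\end{abstract}

\maketitle

\section{Introduction}

A disturbed black hole rings at a discrete set of complex frequencies. Each of these quasinormal modes behaves like a damped oscillator, which suggests quantizing it as a dissipative system. Kim \cite{kim} assumed that the modes and their growing partners form a complete basis. He then argued that each mode has the Hamiltonian of the Feshbach-Tikochinsky (FT) oscillator \cite{bateman,feshbach,celeghini}, and he anticipated a relation to black-hole thermodynamics. Completeness is a serious assumption. It holds at late times for the P\"oschl-Teller potential \cite{beyer}, but the Schwarzschild Green function also has a branch cut \cite{leaver2}, and its mode sum converges only in part of spacetime \cite{arnaudo1,arnaudo2}. Later work developed a quantization modeled on the FT oscillator \cite{pal} and discussed master equations and squeezed states for ringdown \cite{guerreiro,manikandan}. Quantized quasinormal modes are also used for open cavities \cite{ho,franke,meschede}. To my knowledge, it has not been determined which states of the underlying field actually consist of quasinormal modes.

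This paper takes the ordinary quantum field on the black hole as its starting point and answers three questions, with no completeness assumption. First, what are the states in which only finitely many modes are excited, and does the FT oscillator govern them? Theorem 1 classifies them and derives the FT Hamiltonian. They all turn out to be classical mixtures. Second, how much squeezing becomes possible when the mode description is only approximate? Theorem 2 gives matching upper and lower bounds. Third, how many overtones are needed to carry a single quantum? Theorems 3 and 4 give sharp thresholds, which are fixed by the Hawking temperature.

Several ideas are borrowed. Theorem 1 is a relative of Knight's theorem that a strictly localized excitation cannot have finitely many quanta \cite{knight,rustad}, and it uses an argument of Reeh-Schlieder type. The FT Hamiltonian is known to generate a classical damped flow \cite{blasone,chruscinski}; the new point is that this flow accounts for all the states in question. The logarithmic sum and the infinite product used below come from the work of Mandelbrojt, Fuchs, and Malliavin on Dirichlet series and functions in a half plane \cite{mandelbrojt,fuchs,malliavin}. I prove the versions that are needed.

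\section{What is a Ringdown State?}

A real partial wave of spin $s$ on a Schwarzschild black hole obeys $(\partial_t^2-\partial_{r_*}^2+V)\psi=0$, where $r_*=r+2M\ln(r/2M-1)$ and
\begin{equation}
V=\Bigl(1-\frac{2M}{r}\Bigr)\Bigl(\frac{l(l+1)}{r^2}+\frac{2(1-s^2)M}{r^3}\Bigr).
\end{equation}
A quasinormal mode is a solution $e^{i\omega_jt}\psi_j(r_*)$ with $\omega_j=\omega_{Rj}+i\omega_{Ij}$, $\omega_{Ij}>0$, and
\begin{equation}
\psi_j\sim\begin{cases}e^{i\omega_jr_*},&r_*\to-\infty,\\ \rho_je^{-i\omega_jr_*},&r_*\to+\infty.\end{cases}\label{bc}
\end{equation}
Its complex conjugate is the mirror mode, of frequency $-\omega_j^*$. I write $\beta=1/T_H=8\pi M$ and $\nu_-=\max(-\nu,0)$, and measure lengths in units of $M$. The letters $c$ and $C$ denote positive constants that may change from line to line.

The quantum field will be described by $d$ Hermitian components $\phi_a(t)$ with a c-number commutator, observed for $t>0$. Its equilibrium state is Gaussian, with zero mean and
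\begin{equation}
\langle\phi_a(t)\phi_b(t')\rangle_0=\int\frac{d\nu}{2\pi}\,w_{ab}(\nu)e^{-i\nu(t-t')}.
\end{equation}
I use only the following matrix bounds, with some integer $q\geq1$:
\begin{equation}
c\Bigl(\frac{|\nu|}{1+\nu^2}\Bigr)^q\leq e^{\beta\nu_-}w(\nu)\leq C(1+|\nu|)^q.\label{w}
\end{equation}
There are two main examples. In both, the greybody factor $|{\cal T}|^2$ is continuous and positive for $\nu\neq0$, tends to one at high frequency, and is of exact order $\nu^{2l+2}$ at low frequency \cite{page}.

{\it Radiation at infinity} ($d=1$). Here $t$ is the retarded time and $\phi=\partial_t\psi$ at future null infinity. Then $w=\nu[1+n(\nu)]/2$ for $\nu>0$ and $w=|\nu|n(|\nu|)/2$ for $\nu<0$. The occupation number $n$ is $1/(e^{\beta\nu}-1)$ in the Hartle-Hawking state and $|{\cal T}|^2/(e^{\beta\nu}-1)$ in the Unruh state. Both satisfy Eq.~(\ref{w}).

{\it Exterior field} ($d=2$). Here $\phi=(\psi,\partial_{r_*}\psi)$ at $r_*=0$. Solving the wave equation in the $r_*$ direction shows that these data for $t>0$ are equivalent to the whole partial wave in the cone $t>|r_*|$. In the Hartle-Hawking state,
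\begin{equation}
w=\frac{Z_1Z_1^\dagger+Z_2Z_2^\dagger}{2\nu(1-e^{-\beta\nu})},
\end{equation}
where $Z_1$ and $Z_2$ are the data of the two scattering solutions with unit incident amplitude. They are $O(|\nu|)$ at both low and high frequency \cite{candelas}, which gives the upper bound. Their Wronskian has modulus $2|\nu{\cal T}|$, so $\det w=|{\cal T}|^2/(1-e^{-\beta\nu})^2$. The lower bound follows from $w\geq\det w/\|w\|$.

For a complex test function $f$, put
\begin{equation}
\phi(f)=\int f\cdot\phi\,dt,\qquad \hat f(\omega)=\int f(t)e^{i\omega t}dt.
\end{equation}
I allow all $f$ that vanish for $t<0$ and have $\int(1+|\nu|)^q|\hat f|^2d\nu<\infty$. Smooth functions with compact support in $t>0$ are dense in this space, and the positivity conditions used below extend from them by continuity. In the Fock representation built on the equilibrium vector $\Omega$,
\begin{equation}
\phi(f)=\hat a^\dagger(Kf)+\hat a(Kf^*),\quad \|Kf\|^2=\int\frac{d\nu}{2\pi}\hat f^\dagger w\hat f.
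\end{equation}
The one-particle space ${\cal H}$ is the closure of the vectors $Kf=\phi(f)\Omega$. Normal ordering always refers to $\Omega$.

A mode appears in $\phi$ as $\Psi_j(t)=v_je^{i\omega_jt}$, normalized by $|v_j|=1$, so that $\Psi_j(f)=v_j\cdot\hat f(\omega_j)$. Throughout, $S$ is a set of modes with $\omega_{Rj}\neq0$ that is closed under complex conjugation. I require
\begin{equation}
\omega_{Ij}\geq c_0|\omega_j|,\qquad|\omega_j-\omega_k|\geq e^{-C|\omega_j|}\quad(j\neq k),\label{reg}
\end{equation}
with $c_0>0$, and a bounded number of frequencies in each shell $R\leq|\omega|<R+1$. Any finite set with distinct frequencies meets these requirements.

A {\it ringdown state} of $S$ is a state whose excess correlations are made of the modes in $S$. That is, for every $n$,
\begin{equation}
\langle:\!\phi(f_1)\cdots\phi(f_n)\!:\rangle=\sum_{j_1,\ldots,j_n\in S}C_{j_1\cdots j_n}\prod_{k=1}^n\Psi_{j_k}(f_k),\label{ring}
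\end{equation}
with absolutely summable coefficients. For finite $S$, I use the generating-function form of this condition, which does not require moments to exist. If $\Psi_1,\ldots,\Psi_N$ are the modes with $\omega_R>0$, it reads
\begin{equation}
\langle e^{i\phi(f)}\rangle=\langle e^{i\phi(f)}\rangle_0\;\chi\bigl(\Psi_1(f),\ldots,\Psi_N(f)\bigr)\label{chi}
\end{equation}
for all real $f$, with $\chi$ continuous. For the normal modes of a closed cavity, every state of $N$ modes, with the others left in vacuum, has the form (\ref{chi}). The definition itself therefore has no bias toward classical states.

\section{Mode Amplitudes and Equilibrium Noise}

The main tool is a test function that picks out one mode while collecting little equilibrium noise. Define
\begin{eqnarray}
L(R)&=&\sum_{j\in S,\ |\omega_j|\leq R}\frac{\omega_{Ij}}{|\omega_j|^2},\nonumber\\
\Delta(R)&=&L(R)-\frac{\beta}{4\pi}\ln R.\label{delta}
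\end{eqnarray}
In the upper half plane, with $y={\rm Im}\,\omega$, I use the functions
\begin{equation}
b_j(\omega)=\frac{1-\omega/\omega_j}{1-\omega/\omega_j^*},\quad E(\omega)=\exp\Bigl(-\frac{i\beta}{2\pi}\omega\ln\omega\Bigr),
\end{equation}
and $\Phi_R(\omega)=E(\omega)/E(\omega+R)$. Their moduli satisfy
\begin{eqnarray}
\ln|b_j(\omega)|&=&-\frac12\ln\Bigl(1+\frac{4y\omega_{Ij}}{|\omega-\omega_j|^2}\Bigr),\label{b}\\
\ln|\Phi_R(\omega)|&=&-\frac{\beta}{2\pi}\int_0^R\arg(\omega+x)\,dx.
\end{eqnarray}
Hence $e^{-\beta R/2}\leq|\Phi_R|\leq1$. For real $\nu$, and for fixed $\omega$ as $R\to\infty$,
\begin{equation}
|\Phi_R(\nu)|=e^{-\frac{\beta}{2}\min(\nu_-,R)},\quad|\Phi_R(\omega)|\asymp R^{-\beta y/2\pi}.\label{phi}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants.

{\bf Lemma 1.} {\it Fix $j\in S$. For all large $R$ there is a test function $f=f_{j,R}$ with $\Psi_k(f)=\delta_{jk}$ for $|\omega_k|\leq R$ and
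\begin{eqnarray}
\|Kf\|+\sup_{|\omega_k|>R}|\Psi_k(f)|&\leq&Ce^{2\omega_{Ij}\Delta(R)},\nonumber\\
\|f\|_{L^2}&\leq&Ce^{2\omega_{Ij}\Delta(R)+\beta R/2},\label{filter}
\end{eqnarray}
where $C$ does not depend on $R$.}

{\it Proof.} Put $t_0=\beta/2c_0$ and $\hat f=v_j^*F/F(\omega_j)$, where
\begin{equation}
F(\omega)=\frac{e^{i\omega t_0}}{(\omega+i)^{q+1}\Phi_R(\omega)}\prod_{k\neq j,\ |\omega_k|\leq R}b_k(\omega).
\end{equation}
By the Paley-Wiener theorem, $f$ is an allowed test function, and it has the stated values for $|\omega_k|\leq R$. Equations (\ref{w}) and (\ref{phi}) give $\int\|w\||F|^2d\nu\leq C$ and $\|F\|_{L^2}\leq Ce^{\beta R/2}$. For $|\omega_k|>R$, one has $|F(\omega_k)|\leq e^{\beta R/2-c_0Rt_0}=1$. Finally, Eq.~(\ref{b}) gives
\begin{equation}
-\ln|b_k(\omega_j)|\leq\frac{2\omega_{Ij}\omega_{Ik}}{|\omega_k|^2}+\frac{C}{|\omega_k|^2},
\end{equation}
and $\sum_k|\omega_k|^{-2}$ converges. With Eq.~(\ref{phi}), this yields $|F(\omega_j)|\geq ce^{-2\omega_{Ij}\Delta(R)}$. $\Box$

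For finite $S$, the sum $L(R)$ is eventually constant. The noise $\|Kf_{j,R}\|$ then tends to zero at least as fast as $R^{-\beta\omega_{Ij}/2\pi}$.

\section{Derivation of the Feshbach-Tikochinsky Oscillator}

For $z\in\mathbb C^N$, the coherent state with amplitudes $z$ is the equilibrium state displaced by the classical wave $\sum_j(z_j\Psi_j+z_j^*\Psi_j^*)$.

{\bf Theorem 1.} {\it Let $S$ be finite. A functional of the form (\ref{chi}) is a state if and only if it is a mixture of these coherent states with a probability measure $P$ on $\mathbb C^N$. The measure is unique. If $P$ has the density $|\Xi|^2$, then after a time $\tau\geq0$ it has the density $|e^{-i\hat H\tau}\Xi|^2$, where
\begin{eqnarray}
\hat H&=&\sum_{j=1}^N\Bigl[\omega_{Rj}(\hat A_j^\dagger\hat A_j-\hat B_j^\dagger\hat B_j)\nonumber\\
&&\qquad+\,i\omega_{Ij}(\hat A_j^\dagger\hat B_j^\dagger-\hat A_j\hat B_j)\Bigr]\label{ft}
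\end{eqnarray}
and $\hat A_j,\hat B_j$ are independent annihilation operators on $L^2(\mathbb C^N)$.}

{\it Proof.} Let ${\cal N}$ be the space of real test functions on which all the $\Psi_j$ vanish. Since $S$ is closed under conjugation, the complex test functions with this property form ${\cal N}+i{\cal N}$. For any $f$ and large $R$, that space contains $f-\sum_{j\in S}\Psi_j(f)f_{j,R}$. By Lemma 1, the image of this function under $K$ tends to $Kf$. Thus $K{\cal N}+iK{\cal N}$ is dense in ${\cal H}$.

It follows that the vectors $e^{i\phi(f')}\Omega$, $f'\in{\cal N}$, span a dense subspace of the Fock space. Indeed, by scaling $f'$ and differentiating, a vector orthogonal to all of them is orthogonal to every $(Kf')^{\otimes n}$. By polarization and density, it is orthogonal to all symmetric tensors. Multiplying by a unitary Weyl operator shows that the vectors $e^{i\phi(f+f')}\Omega$, $f'\in{\cal N}$, also have dense span for each fixed real $f$.

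Now take finitely many points $\xi_k\in\mathbb C^N$ and numbers $c_k\in\mathbb C$. Choose real $f_k$ with $(\Psi_j(f_k))_{j\leq N}=\xi_k$, which is possible because the modes are linearly independent. Let $O_k$ be a finite linear combination of the operators $e^{i\phi(f_k+f')}$, $f'\in{\cal N}$, and put $O=\sum_kO_k$. If Eq.~(\ref{chi}) defines a state, the Weyl relations give
\begin{equation}
0\leq\langle O^\dagger O\rangle=\sum_{k,k'}\chi(\xi_{k'}-\xi_k)\langle O_k\Omega,O_{k'}\Omega\rangle.
\end{equation}
By the preceding paragraph, one can let $O_k\Omega\to c_k\Omega$ for each $k$. Hence $\sum c_k^*c_{k'}\chi(\xi_{k'}-\xi_k)\geq0$. Bochner's theorem provides a unique probability measure with
\begin{equation}
\chi(\xi)=\int\exp\Bigl(2i\,{\rm Re}\sum_jz_j\xi_j\Bigr)dP(z).
\end{equation}
This is the asserted mixture. Conversely, every such mixture is a state of the form (\ref{chi}).

A time translation preserves equilibrium and sends $z_j$ to $e^{i\omega_j\tau}z_j$. For one mode, the transported density is therefore the squared modulus of
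\begin{equation}
\Xi_\tau(z)=e^{\omega_I\tau}\,\Xi(e^{-i\omega\tau}z).\label{flow}
\end{equation}
This formula defines a unitary group. With $z=X_1+iX_2$ and $p_k=-i\partial/\partial X_k$, its generator is
\begin{equation}
\omega_R(X_1p_2-X_2p_1)-\frac{\omega_I}{2}\sum_{k=1}^2(X_kp_k+p_kX_k).
\end{equation}
Put $\hat a_k=(X_k+ip_k)/\sqrt2$ and
\begin{equation}
\hat A=\frac{\hat a_1-i\hat a_2}{\sqrt2},\qquad\hat B=-\frac{\hat a_1+i\hat a_2}{\sqrt2}.
\end{equation}
Then $X_1p_2-X_2p_1=\hat A^\dagger\hat A-\hat B^\dagger\hat B$ and $\sum_k(X_kp_k+p_kX_k)=-2i(\hat A^\dagger\hat B^\dagger-\hat A\hat B)$. Summing over the modes gives Eq.~(\ref{ft}). $\Box$

Each term of Eq.~(\ref{ft}) is the FT Hamiltonian, with its $SU(1,1)$ structure. The damping constant is $\gamma=2\omega_I$, so the coefficient $\omega_I/2$ in Ref.~\cite{kim} has to be doubled.

The theorem also fixes the meaning of the oscillator. The operators $\hat A^\dagger$ and $\hat B^\dagger$ act on a square root of the Glauber-Sudarshan distribution and do not create field quanta. A state with $n\geq1$ quanta in one mode would have a Laguerre polynomial for $\chi$. Such a function is unbounded, so this state does not exist.

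Moreover, the moment $\int z^{*n_A}z^{n_B}dP$ evolves with the complex energy $\omega_R(n_A-n_B)-i\omega_I(n_A+n_B)$. These are the FT levels, apart from a constant $-i\omega_I$ due to the prefactor in Eq.~(\ref{flow}). Thus each mode has its own $SU(1,1)$ ladder, which should not be identified with the ladder of overtones.

The proof used only the upper bound in Eq.~(\ref{w}). It applies to any stationary background and Gaussian state with that bound.

\section{Squeezing of Quasinormal Modes}

A wave packet shaped like a quasinormal mode can certainly be squeezed. By Theorem 1, doing so must leave other terms in the correlations. I now find how small those terms can be.

Let $S$ be finite, and let $e_1,\ldots,e_{2N}$ be the real and imaginary parts of $\Psi_1,\ldots,\Psi_N$. For an arbitrary state with finite second moments, let $D(t,t')$ be its covariance minus the equilibrium covariance. This is a real symmetric kernel. Suppose that
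\begin{equation}
\Bigl\|D-\sum_{\alpha,\alpha'}\Gamma_{\alpha\alpha'}\,e_\alpha\otimes e_{\alpha'}\Bigr\|_{L^2(t,t'>0)}\leq\epsilon\label{approx}
\end{equation}
for a real symmetric matrix $\Gamma$. A negative eigenvalue of $\Gamma$ means that a quadrature of the modes is squeezed below equilibrium. Let $\sigma(\epsilon)$ be the supremum of minus the lowest eigenvalue, over all states and matrices obeying Eq.~(\ref{approx}).

{\bf Theorem 2.} {\it Let $\Psi_1$ be a least damped mode of $S$. As $\epsilon\to0$,}
\begin{equation}
\sigma(\epsilon)\asymp\Bigl(\ln\frac1\epsilon\Bigr)^{-\theta},\qquad\theta=\frac{\omega_{I1}}{\pi T_H}.
\end{equation}

{\it Proof.} Let $\xi\in\mathbb R^{2N}$ be a unit vector. A linear combination $f$ of the $f_{j,R}$, with bounded coefficients, has $e_\alpha(f)=\xi_\alpha$. Lemma 1 gives $\|Kf\|^2\leq CR^{-\theta}$ and $\|f\|_{L^2}^2\leq CR^{-\theta}e^{\beta R}$. Positivity of $\langle O^\dagger O\rangle$ for $O=\phi(f)-\langle\phi(f)\rangle$ implies
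\begin{eqnarray}
0&\leq&\|Kf\|^2+D(f^*,f)\nonumber\\
&\leq&\xi^T\Gamma\xi+CR^{-\theta}(1+\epsilon e^{\beta R}).
\end{eqnarray}
The choice $R=\beta^{-1}\ln(1/\epsilon)$ proves the upper bound.

For the lower bound, I call $u(f)=\langle h,Kf\rangle$ the {\it wave} of the vector $h\in{\cal H}$. Consider
\begin{equation}
u(t)=\int\frac{d\nu}{2\pi}\,g(\nu)e^{i\nu t},\qquad m(\omega)=\frac{\omega^q}{(\omega+i)^{2q+1}}.\label{wave}
\end{equation}
Suppose that
\begin{equation}
|g(\nu)|\leq\Lambda\,|m(\nu)|\,e^{-\beta\nu_-/2}.\label{suff}
\end{equation}
The Schwarz inequality and the lower bound in Eq.~(\ref{w}) give $|u(f)|\leq C\Lambda\|Kf\|$. Hence $u$ is the wave of a vector with $\|h\|\leq C\Lambda$.

Now take
\begin{equation}
g(\omega)=\frac{v_1}{i(\omega-\omega_1)}\,\frac{m(\omega)\Phi_R(\omega)}{m(\omega_1)\Phi_R(\omega_1)}.
\end{equation}
Closing the contour gives $u(t)=\Psi_1(t)$ for $t>0$. Delete the part $\nu<-R$ of $g$. By Eq.~(\ref{phi}), this changes $u$ by $O(R^{\theta/2}e^{-\beta R/2})$ in $L^2$, and the remainder satisfies Eq.~(\ref{suff}) with $\Lambda=CR^{\theta/2}$. After rescaling, one has a vector with $0<\|h\|\leq1$ whose wave is
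\begin{equation}
u=cR^{-\theta/2}\Psi_1+O(e^{-\beta R/2})\quad\text{in }L^2(0,\infty).
\end{equation}
Let $\hat a=\hat a(h/\|h\|)$. Take the squeezed vacuum in which $\hat a+\hat a^\dagger$ has variance $1/2$ and $i(\hat a^\dagger-\hat a)$ has variance $2$. Mix it, with weight $\|h\|^2$, with the equilibrium state. The resulting state has
\begin{equation}
D=-\tfrac12\,{\rm Re}\,u\otimes{\rm Re}\,u+{\rm Im}\,u\otimes{\rm Im}\,u.
\end{equation}
Thus Eq.~(\ref{approx}) holds with $\epsilon=Ce^{-\beta R/2}$ and with a matrix that has the eigenvalue $-c^2R^{-\theta}/2$. $\Box$

The fundamental gravitational mode has $M\omega_I\simeq0.089$ \cite{leaver1}, so $\theta\simeq0.71$. Because the decay is only logarithmic, weak squeezing of the kind discussed in Refs.~\cite{guerreiro,manikandan} is compatible with a very accurate mode description, though never with an exact one by finitely many modes.

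\section{Overtones and the Hawking Temperature}

I turn to infinite sets of modes. A state is called {\it classical} if $\langle:\!O^\dagger O\!:\rangle\geq0$ for every polynomial $O$ in the field. This is the usual moment criterion of quantum optics \cite{shchukin}, and it excludes squeezing.

{\bf Lemma 2.} {\it There is a nonclassical ringdown state of $S$ if and only if some nonzero wave has the form
\begin{equation}
u(t)=\sum_{j\in S}c_j\Psi_j(t)\quad(t>0),\qquad\sum_j|c_j|<\infty.\label{series}
\end{equation}
In that case there is a ringdown state with exactly one quantum.}

{\it Proof.} Let $u$ be such a wave, with $\|h\|=1$. In the state $\hat a^\dagger(h)\Omega$, the only nonzero normal-ordered correlation is $u\otimes u^*+u^*\otimes u$, so Eq.~(\ref{ring}) holds. Choose a real $f$ with $\mu=2|u(f)|^2>0$. Then $\langle:\!(\phi(f)^2-\mu)^2\!:\rangle=-\mu^2$, so the state is nonclassical.

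Suppose instead that there is no such wave. Consider the pairs $(Kf,(\Psi_j(f))_j)$ in the direct sum of ${\cal H}$ and the Banach space of sequences tending to zero. A continuous functional that annihilates all these pairs is a relation $\langle h,Kf\rangle=\sum c_j\Psi_j(f)$ with summable $c_j$. By assumption, both sides vanish identically. The functional therefore also annihilates $(0,(\Psi_j(f))_j)$. By the Hahn-Banach theorem, for each $f$ there is a sequence $f^{(n)}$ with
\begin{equation}
Kf^{(n)}\to0,\qquad\sup_j|\Psi_j(f^{(n)}-f)|\to0.
\end{equation}
Replace every test function in $O$ in this way, obtaining $O_n$. In a ringdown state, expand the nonnegative number $\langle(:\!O_n\!:)^\dagger\!:\!O_n\!:\rangle$ by Wick's theorem. Every contraction is an inner product of two vectors of the form $Kf^{(n)}$ and tends to zero. All normal-ordered correlations converge by Eq.~(\ref{ring}). The limit is $\langle:\!O^\dagger O\!:\rangle$, which is therefore nonnegative. $\Box$

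One more property of waves is needed. By the Riesz representation theorem and the upper bound in Eq.~(\ref{w}), every wave has the Fourier form (\ref{wave}) with
\begin{equation}
\int|g|^2(1+|\nu|)^{-q}e^{\beta\nu_-}d\nu<\infty.\label{strip}
\end{equation}
For any such $g$, the distribution $u$ is the boundary value of a function holomorphic in $0<{\rm Im}\,t<\beta/2$ and bounded on closed substrips. In particular, $u$ vanishes on $t>0$ only if $g=0$.

{\bf Theorem 3.} {\it If
\begin{equation}
\liminf_{R\to\infty}\Biggl[\sum_{j\in S,\ |\omega_j|\leq R}\frac{\omega_{Ij}}{|\omega_j|^2}-\frac{\ln R}{4\pi T_H}\Biggr]=-\infty,\label{crit}
\end{equation}
then every ringdown state of $S$ is classical. If $d=1$ and Eq.~(\ref{crit}) fails, there is a nonclassical ringdown state with exactly one quantum.}

{\it Proof.} Apply a wave of the form (\ref{series}) to $f_{j,R}$. Lemma 1 gives
\begin{equation}
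|c_j|\leq C\Bigl(\|h\|+\sum_k|c_k|\Bigr)e^{2\omega_{Ij}\Delta(R)}.
\end{equation}
Under Eq.~(\ref{crit}), all $c_j$ vanish, and Lemma 2 proves the first statement.

Now let $\Delta(R)$ be bounded below for $R\geq1$, and put
\begin{equation}
G(\omega)=\prod_{j\in S}b_j(\omega)e^{-2i\omega\omega_{Ij}/|\omega_j|^2},\qquad Q_\beta=\frac{E}{G}.
\end{equation}
The product converges because $\sum|\omega_j|^{-2}<\infty$, and $|G|=1$ on the real axis. The bound on the number of modes per shell provides arbitrarily large semicircles $|\omega|=R$ whose radii stay a fixed distance from all the $|\omega_j|$. I claim that on these semicircles
\begin{equation}
\ln|G(\omega)|\geq2yL(R)-Cy.\label{G}
\end{equation}

By Eq.~(\ref{b}), a factor with $|\omega_j|>2R$ contributes at least $-CyR/|\omega_j|^2$, and these contributions add up to at least $-Cy$. The exponentials with $|\omega_j|\leq2R$ contribute $2yL(2R)\geq2yL(R)$. It remains to show that
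\begin{equation}
\sum_{|\omega_j|\leq2R}\ln\Bigl(1+\frac{4y\omega_{Ij}}{|\omega-\omega_j|^2}\Bigr)\leq Cy.
\end{equation}
If $y\leq c_0R/2$, then $|\omega-\omega_j|\geq cR$, and there are $O(R)$ terms of size $O(y/R)$. If $y>c_0R/2$, a bound $O(R)$ suffices. The terms with $||\omega_j|-R|\geq1$ sum to at most $C\sum_{k\geq1}\ln(1+8R^2/k^2)=O(R)$. The others are bounded in number, and each is $O(R)$. This proves Eq.~(\ref{G}). By the separation in Eq.~(\ref{reg}), the same argument applies to $G/b_k$ at $\omega=\omega_k$, with $R=|\omega_k|$.

The inequality $\vartheta\cos\vartheta\leq\sin\vartheta$ on $[0,\pi/2]$, applied to the angle between $\omega$ and the real axis, gives
\begin{equation}
\ln|E(\omega)|\leq\frac{\beta y}{2\pi}(\ln|\omega|+1)-\frac{\beta}{2}({\rm Re}\,\omega)_-.
\end{equation}
Since $\Delta$ is bounded below, it follows that
\begin{equation}
|Q_\beta(\omega)|\leq\exp\Bigl[Cy-\frac\beta2({\rm Re}\,\omega)_-\Bigr]\label{Q}
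\end{equation}
on the semicircles and on the real axis. The poles of $Q_\beta$ are simple, lie at the $\omega_j$, and have residues $O(e^{C\omega_{Ij}})$.

Take $g=mQ_\beta e^{i\omega t_1}$ with $t_1$ large. It satisfies Eq.~(\ref{suff}) and so defines a nonzero wave. For $t>0$, the integrals over the semicircles tend to zero, and the residues are absolutely summable. This gives Eq.~(\ref{series}), and Lemma 2 completes the proof. $\Box$

To apply the theorem, I quote the high-overtone asymptotics for $s=0$ and $s=2$ \cite{nollert,motl,neitzke}. On the branch $\omega_R>0$, with a suitable origin for $n$,
\begin{equation}
\beta\omega_n=\ln3+2\pi i\Bigl(n+\frac12\Bigr)+o(1).\label{asym}
\end{equation}
Any set of these modes, together with their mirrors, meets the requirements of Sec.~II. If every $k$th overtone is kept, then $L(R)=(\beta/\pi k)\ln R+O(1)$. Therefore {\it the radiation at infinity has a nonclassical ringdown state made of every $k$th overtone if and only if $k\leq4$}. This holds for both the Hartle-Hawking and the Unruh state.

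\section{Quanta of the Exterior Field}

For the exterior field, one series must describe the radiation both at infinity and at the horizon. The threshold then depends on the ratios $\rho_n$ in Eq.~(\ref{bc}). For $s=0,2$, Neitzke \cite{neitzke} found that the ratio of the reflection and transmission amplitudes at large imaginary frequency, with $\omega_R>0$, is asymptotic to $2i\cos(\pi s/2)/(e^{\beta\omega}-1)$. His tortoise coordinate is $r_*+i\beta/4$, so passing to $r_*$ multiplies this ratio by $e^{\beta\omega/2}$. At the frequencies (\ref{asym}), the result is
\begin{equation}
\rho_n=(-1)^{n+s/2}\,\frac{\sqrt3}{2}+o(1).\label{rho}
\end{equation}
The mirror modes have the ratios $\rho_n^*$, with the same leading term.

Say that $S$ {\it contains a fraction $p$ of the overtones} if, among any $n$ consecutive overtone numbers, it contains $pn/2+o(n)$ even ones and $pn/2+o(n)$ odd ones, uniformly in the starting point. Mirror modes are always included.

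{\bf Theorem 4.} {\it Consider the exterior field with $s=0$ or $2$ and Hartle-Hawking equilibrium, with the asymptotics (\ref{asym}) and (\ref{rho}). Let $S$ contain a fraction $p$ of the overtones. If $p<1/2$, every ringdown state of $S$ is classical. If $p>1/2$, there is a nonclassical ringdown state with exactly one quantum.}

{\it Proof.} For ${\rm Im}\,\omega>0$, let $J_\pm\sim e^{\pm i\omega r_*}$ be the radial solutions that decay at $r_*=\pm\infty$. Since $V$ is integrable, their Volterra equations give $J_\pm(0)=1+O(1/|\omega|)$ and $J_\pm'(0)=\pm i\omega+O(1)$. By Eq.~(\ref{bc}), the Wronskians $\psi_jJ_\pm'-\psi_j'J_\pm$ equal $2i\omega_j\rho_j$ and $-2i\omega_j$, respectively. Hence
\begin{equation}
\Bigl(\psi_j(0),\frac{\psi_j'(0)}{i\omega_j}\Bigr)=(1+\rho_j,1-\rho_j)+o(1).
\end{equation}
Split $S$ into its even and odd parts $S_e$ and $S_o$. By Eq.~(\ref{rho}), this vector has linearly independent limits on the two parts. There are therefore a constant invertible matrix $Y$ and nonzero multiples ${\bf n}_j$ of $Y(i\omega_jv_{j1},v_{j2})^T$ such that
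\begin{equation}
{\bf n}_j=\begin{cases}(1,0)^T+\varepsilon_j,&j\in S_e,\\(0,1)^T+\varepsilon_j,&j\in S_o,\end{cases}\qquad\varepsilon_j\to0.
\end{equation}

I use the Ingham-Beurling theorem in the following form \cite{avdonin}. Let the $\omega_j$ lie in a vertical strip, with mutual distances bounded below. Suppose that every interval of length $n$ contains at most $\delta n+o(n)$ of their imaginary parts, counted with multiplicity. Then, on every interval $I$ of length greater than $2\pi\delta$,
\begin{equation}
\int_I\Bigl|\sum_ja_je^{-\omega_jx}\Bigr|^2dx\asymp\sum_j|a_j|^2.\label{ingham}
\end{equation}
By Eq.~(\ref{asym}), this applies to each of $S_e$ and $S_o$ when $|I|>p\beta$.

{\it The case $p<1/2$.} Choose a closed interval $I\subset(0,\beta/2)$ with $|I|>p\beta$. Let $u$ be a wave of the form (\ref{series}), and write
\begin{equation}
U=Y(\partial_tu_1,u_2)^T=\sum_ja_j{\bf n}_je^{i\omega_jt}.
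\end{equation}
Put $\alpha_j(t)=|a_j|^2e^{-2\omega_{Ij}t}$, and let $t_*\leq0$ be the infimum of the real $t$ for which $\sum_j\alpha_j(t)$ converges. The series for $U$ is holomorphic for ${\rm Re}\,t>t_*$. By uniqueness of analytic continuation, it agrees there with the continuation of $U$ to $0<{\rm Im}\,t<\beta/2$ given by Eq.~(\ref{strip}). Cauchy's estimates for that continuation give $|U^{(k)}(t+ix)|\leq C^{k+1}k!$ for all real $t$ and all $x\in I$.

Apply Eq.~(\ref{ingham}) to $U^{(k)}(t+ix)$, using its lower bound for the leading part of ${\bf n}_j$ and its upper bound for $\varepsilon_j$. For $t>t_*$, this gives
\begin{equation}
\sum_j(1-C|\varepsilon_j|^2)\,|\omega_j|^{2k}\alpha_j(t)\leq(C^{k+1}k!)^2.
\end{equation}
Choose $R_0$ so that $C|\varepsilon_j|^2\leq1/2$ for $\omega_{Ij}>R_0$. Moving the finitely many other terms to the right, one obtains
\begin{equation}
\sum_{\omega_{Ij}>R_0}|\omega_j|^{2k}\alpha_j(t)\leq(C^{k+1}k!)^2e^{2R_0|t|}.\label{tail}
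\end{equation}

If $t_*$ were finite, Eq.~(\ref{tail}) would also hold at $t=t_*$ by monotone convergence. Take square roots, multiply by $\eta^k/k!$ with $0<\eta<1/C$, and sum over $k$. The result is $\sum_je^{2\eta|\omega_j|}\alpha_j(t_*)<\infty$, which contradicts the definition of $t_*$. Thus $t_*=-\infty$. Letting $t\to-\infty$ in Eq.~(\ref{tail}) with $k=0$ shows that $a_j=0$ for $\omega_{Ij}>R_0$. The wave is then a finite sum of modes, and it vanishes by the first part of the proof of Theorem 3. By Lemma 2, all ringdown states are classical.

{\it The case $p>1/2$.} Choose $\lambda$ with $p\beta<\lambda<2p\beta-\beta/2$. For $\zeta\in L^2((0,\lambda);\mathbb C^2)$, put
\begin{equation}
\Pi(\omega)=\int_0^\lambda\zeta(x)e^{-\omega x}dx,
\end{equation}
so that $|\Pi(\omega)|\leq Ce^{\lambda({\rm Re}\,\omega)_-}$. By duality, Eq.~(\ref{ingham}) says that evaluating either component of $\Pi$ on $S_e$, or on $S_o$, is a bounded map onto $\ell^2$. Its kernel is infinite dimensional, because Eq.~(\ref{ingham}) remains true when any finite number of points is added. Now consider the map
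\begin{equation}
\zeta\longmapsto\bigl(\det[\Pi(\omega_j),{\bf n}_j]\bigr)_{j\in S}\in\ell^2.
\end{equation}
With all $\varepsilon_j$ set to zero, it is onto and has an infinite-dimensional kernel. Since $\varepsilon_j\to0$, the actual map is a compact perturbation of that one. Compact perturbations preserve the semi-Fredholm index \cite{kato}, so the kernel is still infinite dimensional. Pick $\zeta\neq0$ in it. Then $\Pi(\omega_j)$ is a multiple of ${\bf n}_j$ for every $j$.

Put $\beta'=\beta+2\lambda<4p\beta$. Since $L(R)=[p\beta/\pi+o(1)]\ln R$, the function $L(R)-(\beta'/4\pi)\ln R$ is bounded below. The estimates of Sec.~VI therefore hold for $Q_{\beta'}$. Define
\begin{equation}
g(\omega)=\frac{m(\omega)Q_{\beta'}(\omega)e^{i\omega t_1}}{\omega+i}\begin{pmatrix}1&0\\0&i\omega\end{pmatrix}Y^{-1}\Pi(\omega).
\end{equation}
Its residue at $\omega_j$ is a multiple of $v_j$. The extra decay of $Q_{\beta'}$ cancels the growth of $\Pi$, so $Q_{\beta'}\Pi$ obeys Eq.~(\ref{Q}) up to a constant factor. Hence $g$ satisfies Eq.~(\ref{suff}). For large $t_1$, closing the contour as before gives a nonzero wave of the form (\ref{series}), and Lemma 2 applies. $\Box$

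\section{Concluding Remarks}

The connection between quasinormal modes and the FT oscillator can be derived without assuming completeness. For finitely many modes, the FT Hamiltonian generates the exact evolution of the ringdown states, and these states are probability distributions of classical amplitudes. A ringdown state with a single quantum exists as well, but it needs infinitely many overtones.

The Hawking temperature controls the passage between these two situations. It fixes the exponent $\omega_I/\pi T_H$ for approximate squeezing and the critical density $1/4\pi T_H$ of modes along the imaginary axis. Both involve the imaginary parts of the frequencies, where Ref.~\cite{kim} expected a link with thermodynamics.

The results concern linear fields at fixed angular momentum. Theorems 1--3 use only Eq.~(\ref{w}) and the conditions on $S$ in Sec.~II. The Schwarzschild fractions $1/4$ and $1/2$ also use the quoted asymptotics (\ref{asym}) and (\ref{rho}), which I have not rederived. Theorem 4 leaves the borderline case $p=1/2$ open.

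\end{document}
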